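# Cup Products on Symmetric Powers of Noncommutative Spaces via Arc Graph Correlators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Hochschild cohomology ring of the $n$th symmetric power of any smooth proper dg algebra, and of any finite dimensional Gorenstein algebra, when $n!$ is invertible. The product is given by correlators of arc graphs, in which every arc carries a Casimir element with values in the Serre bimodule. In general one has to keep track of an integer labelling of the graph. For even dimensional Calabi–Yau algebras and for even dimensional smooth projective varieties the labelling drops out, and we obtain a closed formula of Lehn–Sorger type. It applies to Hilbert schemes of points on all smooth projective surfaces and to all blocks of Hecke algebras of type A in characteristic zero.

## 1 Introduction

Lehn and Sorger [LS] computed the cohomology ring of the Hilbert scheme of points on a K3 surface from the Frobenius algebra of the surface; see also [FG, K2]. In noncommutative geometry a space is a dg algebra $A$. Its $n$th symmetric power is the wreath product $A\wr\mathfrak S_n=A^{\otimes n}\rtimes \mathfrak S_n$ [GK], and the corresponding problem is to compute the ring $\mathrm{HH}^*(A\wr\mathfrak S_n)$.

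The additive side of this problem has been settled in several steps. Etingof and Oblomkov [EO] treated smooth Calabi–Yau algebras. Belmans, Fu and Krug [BFK] treated smooth proper varieties, and found that the answer involves all powers of the Serre functor. Hochschild homology of symmetric powers of dg categories was computed in [ABL, N]. For the cup product, Negron and Schedler [NS] found the associated graded ring for commutative orbifolds. To our knowledge the product for noncommutative $A$ has remained open beyond special families. We determine it here.

Our terminology comes from Kaufmann's open/closed correlators [K1]. There a surface is cut along an arc graph, the pieces are decorated by elements of Frobenius algebras, and gluing inserts a Casimir element. A case by case analysis of the gluings shows that the topology of a piece contributes a power of the Euler element. A similar pattern holds for the branched covers of a disc that arise from words in transpositions.

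There are two differences. The first is that $A$ is not a Frobenius algebra. It still has a Casimir element, but this takes values in the Serre bimodule $S=A^*$. The second is that the graph alone does not determine the correlator. Much as punctures must be recorded in [K1], we must record powers of $S$, and so we replace $\mathfrak S_n$ by $\mathbb Z\wr\mathfrak S_n$.

We work with *admissible* dg algebras (Definition 2.1). These include all smooth proper dg algebras and all finite dimensional Gorenstein algebras. The input is the Hochschild–Serre algebra
$$R=\bigoplus_{m\in\mathbb Z}R_m,\qquad R_m=\mathrm{HH}^*(A,S^m),$$
its automorphism $s$ given by conjugation with $S$, and the twisted Mukai pairings $\Delta_b\in R_{1-b}\otimes R_{1+b}$ of Section 3.3. We call $m$ the *weight*. Our main results are the following.

**Theorem 1.** *Let $A$ be admissible and let $n!$ be invertible in the ground field. Then*
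$$\mathrm{HH}^*(A\wr \mathfrak S_n)\cong\Big(\bigoplus_{\sigma\in\mathfrak S_n}\ \bigotimes_{\gamma\text{ a cycle of }\sigma}R_{1-|\gamma|}\Big)^{\mathfrak S_n},$$
*and the cup product is given by the rules of Proposition 4.2. These involve only $R$, $s$ and the $\Delta_b$. If $A$ is smooth, then $R$ is a weight graded Frobenius algebra with Nakayama automorphism $s$ and Casimir elements $\Delta_b$, so the ring depends only on this Frobenius algebra.*

The rules sum to a closed formula under the condition
$$(H)\qquad s \text{ is the identity on } R_m \text{ for all } m\neq1 .$$
Let $e\in R_2$ be the product of the two tensor factors of $\Delta_0$. For $x\in R$ put
$$\delta(x)=x^{(1)}\Delta^{(12)}\Delta^{(23)}\cdots\Delta^{(q-1,q)}\in R_{m_1}\otimes\dots\otimes R_{m_q}.$$
Superscripts indicate tensor factors. The target weights $m_i$ are prescribed, and they determine which $\Delta_b$ stands in each place.

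**Theorem 2.** *In Theorem 1, assume $(H)$. The product of $\bigotimes x_\gamma$ in the summand $\sigma$ and $\bigotimes y_{\gamma'}$ in the summand $\tau$ is the following element of the summand $\sigma\tau$:*
$$\bigotimes_{O}\ \delta\Big(e^{\,g(O)}\prod_{\gamma\subset O}x_\gamma\prod_{\gamma'\subset O}y_{\gamma'}\Big).$$
*Here $O$ runs over the orbits of $\langle\sigma,\tau\rangle$, and $\delta$ has one output for each cycle of $\sigma\tau$ in $O$. If $\sigma$, $\tau$, $\sigma\tau$ have $n_1$, $n_2$, $n_3$ cycles in $O$, then $g(O)=\frac12(|O|+2-n_1-n_2-n_3)$.*

The canonical class does not enter this formula as a correction term, even when $A$ is not Calabi–Yau. This is in contrast with the ordinary cohomology of Hilbert schemes [LSh].

**Theorem 3.** *Condition $(H)$ holds for even dimensional Calabi–Yau algebras and for even dimensional smooth projective complex varieties. Theorem 2 therefore computes the Hochschild cohomology rings of*

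1. *the Hilbert schemes of points on any smooth projective complex surface;*
2. *every block of weight $n$ of an Iwahori–Hecke algebra of type A, over an algebraically closed field of characteristic $0$ or greater than $n$.*

The idea of reducing such a product to multiplication by transpositions is due to [LS, K2]. The summands for cycles occur in [KTV] as higher Hochschild cohomology. The identities that we prove for $(R,s,\Delta_b)$ are the ones expected of a framed two dimensional field theory, compare [SS], but we make no use of such a theory.

We review twisted Hochschild cohomology in Section 2. In Section 3 we construct the Casimir element and establish its properties. Section 4 contains the correlators and the analysis of their gluings. Theorems 1 and 2 are proved in Section 5, and Theorem 3 in Section 6. We end with an outlook.

## 2 Review of twisted Hochschild cohomology

### 2.1 Admissible algebras

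We work over a field $k$. Tensor products of bimodules are derived and are written by juxtaposition. The external product is $\boxtimes$. We write $\mathrm{Hom}$ for graded morphisms in the derived category of bimodules, and put $\mathrm{Tr}(M)=\mathrm{HH}_*(A,M)$. All signs are Koszul signs, and we suppress them.

Let $S=A^*$ be the graded dual bimodule. By adjunction
$$\mathrm{Hom}(M,S)=\mathrm{Tr}(M)^*. \tag{2.1}$$

**Definition 2.1.** A dg algebra $A$ is *admissible* if

- (A1) its total cohomology is finite dimensional;
- (A2) the bimodule $S$ is invertible;
- (A3) each $R_m=\mathrm{Hom}(A,S^m)$ is bounded below and finite dimensional in every degree.

Smooth proper dg algebras are admissible [S1]. So are finite dimensional Iwanaga–Gorenstein algebras, for which every $S^m$ is a bounded complex of finite dimensional bimodules. From now on $A$ is admissible and $B=A^{\otimes n}$.

### 2.2 The twisted sectors

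Let $\Omega=\mathbb Z\times\{1,\dots,n\}$. We call the second coordinate of a point $p$ its *slot*, and write $p+j$ for the shift of the first coordinate. Let $W=\mathbb Z\wr\mathfrak S_n$ be the group of bijections of $\Omega$ that commute with $p\mapsto p+1$. Let $z_i$ be the shift in slot $i$ alone, and $z_p$ the shift in the slot of $p$.

An invertible object of a monoidal category extends to a monoidal functor from $\mathbb Z$. Apply this to $S$ in each slot, and send $\sigma\in\mathfrak S_n$ to $B\sigma\subset A\wr\mathfrak S_n$. This gives $B$-bimodules $X_w$ for $w\in W$, with associative isomorphisms $X_wX_{w'}\cong X_{ww'}$. Put
$$\mathcal R_w=\mathrm{Hom}(B,X_w),\qquad \mathcal R=\bigoplus_{w\in W}\mathcal R_w .$$

The tensor product of morphisms makes $\mathcal R$ an algebra. The group $W$ acts on it by the automorphisms $g(y)=\mathrm{id}_{X_g}\otimes y\otimes \mathrm{id}_{X_{g^{-1}}}$. The interchange law gives
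$$y\,y'=w(y')\,y=y'\,w'^{-1}(y)\qquad (y\in\mathcal R_w,\ y'\in\mathcal R_{w'}). \tag{2.2}$$
In particular the identity sector is central, and elements supported in disjoint sets of slots commute.

For $n=1$ we have $\mathcal R=R$, and $s$ is by definition the action of $z_1$. For $x\in R$ and $p=(j,i)$, let $x_p\in\mathcal R$ be the element $s^j(x)$ placed in slot $i$. Then $g(x_p)=x_{g(p)}$.

**Lemma 2.2.** *For $w=z_1^{m_1}\cdots z_n^{m_n}$ the external product $\bigotimes_i R_{m_i}\to\mathcal R_w$ is an isomorphism.*

*Proof.* By (A1) we have $S^{\boxtimes n}\simeq B^*$. By (2.1) and (A3), both sides are the graded dual of $\bigotimes_i\mathrm{Tr}(S^{1-m_i})$. ∎

### 2.3 Passing to the symmetric power

The bimodule $A\wr\mathfrak S_n$ is induced from the $(B\otimes B^{\rm op})\rtimes\mathfrak S_n$-module $B$. When $n!$ is invertible, this yields the standard isomorphism of algebras [St]
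$$\mathrm{HH}^*(A\wr\mathfrak S_n)\cong\Big(\bigoplus_{\sigma\in\mathfrak S_n}\mathcal R_\sigma\Big)^{\mathfrak S_n}. \tag{2.3}$$
We will compute all of $\mathcal R$. This needs no assumption on the characteristic.

## 3 The Casimir element

### 3.1 Definition

Make $E=\mathrm{End}_k(A)$ into an $A\otimes A$-bimodule by
$$\big((a\otimes b)\,f\,(a'\otimes b')\big)(y)=a\,f(a'yb)\,b'.$$
The operators of finite rank form a sub-bimodule $T=A\otimes S$. By (A1) the inclusion $T\to E$ is a quasi-isomorphism. Comparing the actions shows that $T=X_t$ for $t=z_2\cdot(12)$.

The identity operator commutes with $A\otimes A$. It therefore defines an element $c\in\mathcal R_t$ of degree zero, the *Casimir element*. If $A$ is finite dimensional, then $c=\sum a_i\otimes a_i^*$ for dual bases.

For $p,q\in\Omega$ in different slots, let $t_{p,q}\in W$ send $p\mapsto q\mapsto p+1$ and fix the other slots pointwise. Thus $t=t_{(0,2),(0,1)}$. The group $W$ is transitive on such pairs $(p,q)$, and the stabilizer of a pair acts only on the remaining slots. So the translates of $c$ are well defined elements
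$$c_{p,q}\in\mathcal R_{t_{p,q}},\qquad g(c_{p,q})=c_{g(p),g(q)}.$$

### 3.2 Symmetry and adding a slot

Note that $TT=X_{t^2}=S\boxtimes S\simeq(A\otimes A)^*$.

**Lemma 3.1.** *The morphisms $c\otimes\mathrm{id}_T$ and $\mathrm{id}_T\otimes c$ from $T$ to $TT$ are equal. Under (2.1) both correspond to the supertrace on $\mathrm{Tr}(T)$. Consequently*
$$c_{p,q}=c_{q,p+1}=c_{p+1,q+1}. \tag{3.1}$$

*Proof.* The isomorphism $TT\cong S\boxtimes S$ sends $(x\otimes\varphi)\otimes(y\otimes\psi)$ to $x\psi\otimes\varphi y$. The value of this functional at $1\otimes1$ is $\psi(x)\varphi(y)$. Hence the map $TT\to(A\otimes A)^*$ is the one given by the form $(f,g)\mapsto\mathrm{str}(fg)$.

This form is defined as soon as one of $f,g$ has finite rank, and it is cyclically invariant under $A\otimes A$. So the map extends to both $ET$ and $TE$. The two morphisms in question are then given by $g\mapsto\mathrm{str}(\mathrm{id}\circ g)$ and $f\mapsto\mathrm{str}(f\circ\mathrm{id})$, and these coincide.

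Tensoring with $T^{-1}$ gives $t(c)=c$. This is the first equality of (3.1), and applying it twice gives the second. ∎

**Lemma 3.2.** *Let $w\in W$ fix the slot of $q$ pointwise. Let $\mathcal R'_w$ be the sector of $w$ for the other $n-1$ slots. Then $y\mapsto y\,c_{p,q}$ is an isomorphism $\mathcal R'_w\to\mathcal R_{wt_{p,q}}$.*

*Proof.* By (3.1) and conjugation in $W$, we may assume that $c_{p,q}$ is $c$ placed in slots $(i,n)$, where $n$ is the slot of $q$. Write $B=B'\otimes A$, and let $X$ be the $B'$-bimodule of $w$. By (A1),
$$(X\boxtimes A)\,T=X\otimes A^*\simeq\mathrm{Hom}_k(A,X).$$

The algebra in slot $n$ acts on the last complex by $(bfb')(y)=f(yb)b'$, where $b'$ acts on $X$ through slot $i$. Its Hochschild cochains with these coefficients therefore compute $\mathrm{RHom}_{A^{\rm op}}(A,X)\simeq X$. This equivalence is $B'$-bilinear and is induced by $x\mapsto(y\mapsto xy)$. By adjunction we obtain an isomorphism
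$$\mathrm{Hom}(B',X)\cong\mathrm{Hom}\big(B,\mathrm{Hom}_k(A,X)\big).$$
The morphism $\mathrm{id}_{X\boxtimes A}\otimes c$ sends $x\otimes 1$ to the same map $y\mapsto xy$. So this isomorphism is multiplication by $c$. ∎

For $x\in R_m$, the two forms of (2.2) for the product $c_{p,q}x_p$ give
$$x_q\,c_{p,q}=x_p\,c_{p-m,q}. \tag{3.2}$$

**Corollary 3.3.** *The automorphism $s^{m-1}$ is the identity on $R_m$.*

*Proof.* Take $n=2$. Using (3.2) and (3.1) alternately,
$$x_qc_{p,q}=x_pc_{p-m,q}=x_pc_{q+m-1,p}=x_{q+m-1}c_{q-1,p}=x_{q+m-1}c_{p,q}.$$
By (3.1) and Lemma 3.2 we may cancel $c_{p,q}$. ∎

### 3.3 Twisted Mukai pairings

We have $t_{p,q}t_{p+b,q}=z_p^{1-b}z_q^{1+b}$. By Lemma 2.2 and equivariance, there is a unique element $\Delta_b=\sum\delta'\otimes\delta''\in R_{1-b}\otimes R_{1+b}$ such that, for all $p,q$,
$$c_{p,q}\,c_{p+b,q}=\sum\delta'_p\,\delta''_q . \tag{3.3}$$

This element has a direct description. Put $t'=t_{p+b,q}$ and $Y=X_{t'^{-1}t_{p,q}}=S^b\boxtimes S^{-b}$, and consider $c_{p+b,q}\otimes\mathrm{id}_Y\colon Y\to T$. By Lemma 3.1, $\Delta_b$ corresponds under (2.1) to the pairing
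$$\mathrm{Tr}(S^b)\otimes\mathrm{Tr}(S^{-b})\longrightarrow\mathrm{Tr}(T)\xrightarrow{\ \mathrm{str}\ }k .$$
For $b=0$ this is the Mukai pairing in the form used in [S2]. On zero-chains it is
$$a\otimes a'\mapsto\mathrm{str}(y\mapsto aya').$$

Multiply (3.2) on the right by $c_{p+b,q}$, and use $x\,s^{-m}(\delta')=\delta'x$. This gives the Frobenius relation
$$(1\otimes x)\,\Delta_b=\Delta_{b+m}\,(x\otimes1)\qquad(x\in R_m). \tag{3.4}$$

### 3.4 The smooth case

**Proposition 3.4.** *If $A$ is smooth, there is a linear form $\varepsilon$ of degree zero on $R_2$ such that*
$$(1\otimes\varepsilon)\big((1\otimes x)\Delta_b\big)=x\qquad(x\in R_{1-b}). \tag{3.5}$$
*The pairing $\varepsilon(xy)$ between $R_{1-b}$ and $R_{1+b}$ is perfect, with Casimir element $\Delta_b$. Moreover $\varepsilon(xy)=\varepsilon(s(y)x)$ and $\varepsilon(e)=\sum_i(-1)^i\dim\mathrm{HH}_i(A)$.*

*Proof.* The category of perfect bimodules has the Serre functor $M\mapsto SMS$ [S1]. This gives a form $\varepsilon_0$ on $R_2$ for which all the pairings $R_m\times R_{2-m}\to k$ are perfect.

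The same argument for $A\otimes A$ gives a form on $\mathcal R_{t^4}=R_2\otimes R_2$ for which all the pairings $\mathcal R_w\times\mathcal R_{w^{-1}t^4}\to k$ are perfect. Taking $w=1$ shows that it differs from $\varepsilon_0\otimes\varepsilon_0$ by a unit of $R_0\otimes R_0$. This subalgebra is central, so we may use $\varepsilon_0\otimes\varepsilon_0$ instead.

Put $v=(1\otimes\varepsilon_0)\Delta_1\in R_0$. By (3.4),
$$(1\otimes\varepsilon_0)\big((1\otimes x)\Delta_b\big)=vx\qquad(x\in R_{1-b}).$$
By Lemma 3.2, the elements of $\mathcal R_t$ are the $x_pc_{p,q}$ with $x\in R_0$, and those of $\mathcal R_{t^3}$ are the $y_pc_{p-1,q}$ with $y\in R_2$. Their product is $(x\otimes y)\Delta_{-1}$, on which $\varepsilon_0\otimes\varepsilon_0$ takes the value $\varepsilon_0(xvy)$.

This pairing is perfect, so $v$ is not a zero divisor in the finite dimensional algebra $R_0$. Hence $v$ is a unit, and $\varepsilon=\varepsilon_0(v^{-1}\,\cdot\,)$ satisfies (3.5).

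The Nakayama identity follows from (2.2) and Corollary 3.3. Taking the supertrace of (3.5) for $b=0$ computes $\varepsilon(e)$, since $R_1=\mathrm{HH}_*(A)^*$. ∎

## 4 Correlators

### 4.1 Labelled arc graphs

Consider a word in the letters $x_p$ and $c_{p,q}$. Take one oriented disc for each slot. Read the word from left to right while advancing along the boundaries of the discs.

- For a letter $c_{p,q}$, attach an untwisted band between the discs of $p$ and $q$.
- For a letter $x_p$, decorate the boundary of the disc of $p$ with $x$.

The result is an oriented surface, and the arcs across the bands cut it back into the discs. We call this arc system, with its order, its decorations and its labels in $\Omega$, a *labelled arc graph* $\Gamma$. Its *correlator* $Y(\Gamma)$ is the product of the letters, and it lies in some sector $\mathcal R_w$.

The boundary components of the surface correspond to the cycles of the permutation underlying $w$. So a component $O$ with $a$ arcs and $h$ boundary circles has genus
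$$g(O)=\tfrac12\,(2-|O|+a-h). \tag{4.1}$$

### 4.2 Normal forms

A *string* is a sequence $P=(p_1,\dots,p_\ell)$ of points in distinct slots. For $x\in R_m$ put
$$C(P)=c_{p_1,p_2}\cdots c_{p_{\ell-1},p_\ell},\qquad\langle x;P\rangle=x_{p_1}C(P).$$
This is the correlator of a disc with one decoration. Its sector is the element of $W$ given by
$$p_1\mapsto p_2\mapsto\dots\mapsto p_\ell\mapsto p_1+m+\ell-1. \tag{4.2}$$

Conversely, let $\gamma$ be a cycle of length $\ell$ of $w\in W$, and choose $p$ in one of its slots. Put $P_\gamma=(p,wp,\dots,w^{\ell-1}p)$, and define the weight $m(\gamma)$ by $w^\ell p=p+m(\gamma)+\ell-1$. For $w\in\mathfrak S_n$ we have $m(\gamma)=1-|\gamma|$.

**Proposition 4.1.** *The map*
$$\bigotimes_\gamma R_{m(\gamma)}\to\mathcal R_w,\qquad\bigotimes_\gamma x_\gamma\mapsto\prod_\gamma\langle x_\gamma;P_\gamma\rangle,$$
*is an isomorphism.*

*Proof.* If all cycles have length one, this is Lemma 2.2. Otherwise take a string of length $\ell\ge2$ and put it last in the product. We have
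$$\langle x;P\rangle=\langle x;p_1,\dots,p_{\ell-1}\rangle\,c_{p_{\ell-1},p_\ell}.$$
Now apply Lemma 3.2 and induct on $n$. ∎

### 4.3 Case by case analysis of the gluings

**Proposition 4.2.** *Let $P=(p_1,\dots,p_\ell)$ and $Q=(q_1,\dots,q_h)$ be strings in disjoint slots, and let $(P,Q)$ be their concatenation. Let $x\in R_m$ and $y\in R_{m'}$, and write $\Delta_b=\sum\delta'\otimes\delta''$. The following identities hold.*

(i) Shift: $\ \langle x;p_1+1,\dots,p_\ell+1\rangle=\langle sx;P\rangle$.

(ii) Rotation: $\ \langle x;p_2,\dots,p_\ell,\,p_1+m+\ell-1\rangle=\langle sx;P\rangle$.

(iii) Decoration: $\ \langle x;P\rangle\,y_{p_\ell}=\langle x\,s^{\ell-1}(y);P\rangle$.

(iv) Join: $\ \langle x;P\rangle\langle y;Q\rangle\,c_{p_\ell,\,q_h-m'-h+1}=\langle x\,s^{\ell}(y);P,Q\rangle$.

(v) Cut: $\ \langle x;P,Q\rangle\,c_{p_\ell+b,\,q_h-h+1}=\sum\langle x\,s^{\ell-1}(\delta');P\rangle\,\langle\delta'';Q\rangle$.

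*These rules determine the product of $\mathcal R$.*

*Proof.* (i) This follows from (3.1).

(ii) For $\ell=1$ this is Corollary 3.3, so let $\ell\ge2$. Move $c_{p_1,p_2}$ to the right end of $C(P)$ by (2.2). By (4.2) it becomes $c_{p_1,\,p_\ell-\ell+2}$, which equals $c_{p_\ell,\,p_1+\ell-1}$ by (3.1). Thus
$$C(P)=C(p_2,\dots,p_\ell,\,p_1+\ell-1).$$
Apply this to $\tilde P=(p_1+m,p_2,\dots,p_\ell)$. It shows that the left side of (ii) is $x_{p_2}C(\tilde P)$. The two forms of (2.2) give
$$x_{p_2}C(\tilde P)=C(\tilde P)\,x_{p_1+m}=x_{p_1+m}\,C(P)=\langle s^mx;P\rangle .$$
Finally $s^mx=sx$ by Corollary 3.3.

(iii) By (2.2) and (4.2), $C(P)\,y_{p_\ell}=y_{p_1+\ell-1}\,C(P)$.

(iv) Move the Casimir element to the left past $\langle y;Q\rangle$. By (4.2) it becomes $c_{p_\ell,q_1}$. So the left side equals $\langle x;P,q_1\rangle\,y_{q_1}\,C(Q)$, and (iii) applies.

(v) Write $\langle x;P,Q\rangle=\langle x;P\rangle\,c_{p_\ell,q_1}\,C(Q)$. Moving the new Casimir element to the left past $C(Q)$ turns it into $c_{p_\ell+b,q_1}$. By (3.3) the left side equals $\sum\langle x;P\rangle\,\delta'_{p_\ell}\delta''_{q_1}\,C(Q)$, and (iii) applies again.

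By Proposition 4.1, the letters $y_r$ and $c_{r,r'}$ generate $\mathcal R$. It remains to see that the rules cover right multiplication of a normal form by any letter. Strings that avoid the slots of the letter commute with it.

- For $y_r$, rotate and shift the string through the slot of $r$ until $r=p_\ell$, and use (iii).
- If the slots of $r$ and $r'$ lie in different strings, rotate these so that the two slots come last. Then shift both strings into the position of (iv).
- If they lie in one string, rotate it so that the slot of $r'$ comes last, and split it after the slot of $r$. Shift it so that $r'=q_h-h+1$. Then $r=p_\ell+b$ for a unique $b$, and (v) applies. ∎

### 4.4 A universal formula

Assume $(H)$ throughout this subsection. The automorphism $s$ may still be nontrivial on $R_1$, and intermediate products do pass through $R_1$. We first show that this cannot affect the sectors of $\mathfrak S_n$.

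#### 4.4.1 Removing the labels

Put $N=(s-1)R\subset R_1$ and $I=NR$. By (2.2), $I$ is an $s$-stable two-sided ideal.

**Lemma 4.3.** *We have $I\subset R_1\oplus R_2$.*

*Proof.* Let $y\in R_1$ and $x\in R_m$ with $m\ne0,1$. Then $s$ fixes $x$, and it fixes $yx\in R_{m+1}$. So $(sy-y)x=(s-1)(yx)=0$. The remaining products $NR_0$ and $NR_1$ have weights $1$ and $2$. ∎

On $\bar R=R/I$ the automorphism $s$ is trivial, so $\bar R$ is graded commutative by (2.2). Let $J\subset\mathcal R$ be spanned by the normal forms in which some decoration lies in $I$.

By (i) and (ii), $J$ does not depend on the choice of strings, and there is a canonical identification
$$\mathcal R_w/J_w=\bigotimes_\gamma\bar R_{m(\gamma)}.$$
By (iii)–(v), $J$ is a right ideal. It is $W$-stable because $g\langle x;P\rangle=\langle x;gP\rangle$, so it is two-sided by (2.2).

Modulo $J$, right multiplication by a letter has one of three effects:

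- it multiplies one decoration by $y$;
- it joins two cycles and multiplies their decorations;
- it cuts one cycle and replaces its decoration $x$ by $(x\otimes1)\Delta_b$, where $b$ is determined by the weights of the new cycles.

**Lemma 4.4.** *The following hold over $\bar R$.*

(a) *Exchanging the two factors takes $\Delta_b$ to $\Delta_{-b}$.*

(b) *$(1\otimes x)\Delta_b=(x\otimes1)\Delta_{b+m}$ for $x\in\bar R_m$.*

(c) *The product of the two factors of $\Delta_b$ is $e$, for every $b$.*

*Proof.* By (3.1), $c_{p,q}c_{p+b,q}=c_{q,p+1}c_{q-b,p+1}$, which gives (a). Part (b) is (3.4).

For (c), compute $c_{p,q}\,c_{p+b,q}\,c_{p+b,q}$ modulo $J$ for $n=2$. The first two factors give $\Delta_b$, and the third multiplies its two tensor factors. Alternatively, the last two factors give $\Delta_0$. Moving $c_{p,q}$ past it by (2.2) and joining gives $e$. Comparing the two results proves (c). ∎

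#### 4.4.2 The formula

**Theorem 4.5.** *Let $\Gamma$ be a labelled arc graph. For a component $O$ of its surface, let $x_O$ be the product of the decorations on $O$. Then*
$$Y(\Gamma)\equiv\bigotimes_O\delta\big(e^{\,g(O)}\,x_O\big)\pmod J,$$
*where $\delta$ has one output, of weight $m(\gamma)$, for each boundary circle $\gamma$ of $O$.*

*Proof.* Let $\Theta$ be a tree on the set of outputs. Consider the element $x^{(i)}\prod_{\{j,j'\}\in\Theta}\Delta^{(jj')}$ over $\bar R$. Since $\Theta$ is a tree, the output weights determine the index of each $\Delta$.

By Lemma 4.4(a) and (b), an element can be moved across an edge. So the expression does not depend on $i$. For the same reason, an end of one edge can be slid along an adjacent edge. Any tree can be slid to a star with a given centre, so the expression equals $\delta(x)$ for every $\Theta$.

We now induct on the length of the word. A new decoration multiplies $x_O$. For a new arc there are three cases.

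1. *The arc joins different components.* Two outputs are multiplied, which glues the two trees at a vertex. The genera add.
2. *The arc has both ends on one boundary circle.* The cut adds a leaf to the tree. By (4.1) the genus is unchanged.
3. *The arc joins two boundary circles of one component.* Choose a tree in which the two outputs are adjacent. By Lemma 4.4(c), multiplying them contracts that edge and produces a factor $e$. By (4.1) the genus rises by one.

In each case the formula is preserved. ∎

## 5 The cup product on symmetric powers

*Proof of Theorem 1.* Combine (2.3) with Propositions 4.1, 4.2 and 3.4. The action of $\mathfrak S_n$ is $g\langle x;P\rangle=\langle x;gP\rangle$, which rule (ii) returns to any chosen normal form. ∎

By (ii), a cycle of length $\ell$ acts on its own factor $R_{1-\ell}$ by $s$. Hence, as a graded vector space,
$$\mathrm{HH}^*(A\wr\mathfrak S_n)\cong\bigoplus_{\sum\ell\lambda_\ell=n}\ \bigotimes_\ell\mathrm{Sym}^{\lambda_\ell}\big(R_{1-\ell}^{\,s}\big),$$
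where the superscript $s$ denotes invariants. For varieties the additive structure is due to [BFK].

*Proof of Theorem 2.* The sectors of $\mathfrak S_n$ involve only weights $\le0$. By Lemma 4.3 they meet $J$ trivially, so we may compute modulo $J$.

Concatenate the normal forms of the two factors. The components of the resulting surface are the orbits $O$ of $\langle\sigma,\tau\rangle$. The component $O$ has $(|O|-n_1)+(|O|-n_2)$ arcs and $n_3$ boundary circles. So (4.1) gives the stated genus, and Theorem 4.5 gives the formula. ∎

**Example 5.1.** For $n=2$ and any admissible $A$,
$$\mathrm{HH}^*(A\wr\mathfrak S_2)=\mathrm{Sym}^2R_0\ \oplus\ R_{-1}^{\,s}.$$
An element $a\otimes a'$ acts on the second summand by multiplication with $aa'$. The product of $x,y\in R_{-1}^{\,s}$ is $(x\otimes y)\Delta_0\in R_0\otimes R_0$. So the two classes act on the two factors of the Mukai pairing.

## 6 Hilbert schemes and Hecke algebras

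This section proves Theorem 3 and makes the resulting rings explicit.

### 6.1 Calabi–Yau algebras

Suppose that $S\cong A[d]$ with $d$ even. This isomorphism is an invertible element $u\in R_1$ of even degree, and $R=R_0[u^{\pm1}]$.

By (2.2), $uu=s(u)u$, so $s(u)=u$. By Corollary 3.3, $s$ is trivial on $R_0$. Hence $s=\mathrm{id}$ and $(H)$ holds.

Use $u$ to identify every $R_m$ with a shift of $\mathrm{HH}^*(A)$. By (3.4), all the $\Delta_b$ become one element $\Delta\in\mathrm{HH}^*(A)^{\otimes2}$. Theorem 2 is then the Lehn–Sorger formula for $\mathrm{HH}^*(A)$ with the coproduct $x\mapsto(x\otimes1)\Delta$. If $A$ is not smooth, this coproduct need not have a counit.

### 6.2 Varieties

Let $X$ be a connected smooth projective complex variety of even dimension $d>0$. Choose a smooth proper $A$ with $\mathrm{perf}(A)\simeq D^b(X)$. Bimodules correspond to kernels on $X\times X$, and $S$ corresponds to $\iota_*\omega_X[d]$, where $\iota$ is the diagonal. Thus
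$$R_m=\mathrm{Ext}^*_{X\times X}\big(\iota_*\mathcal O_X,\ \iota_*\omega_X^m[md]\big).$$

Since $d$ is even, conjugation by $S$ is tensoring of kernels with $\omega_X\boxtimes\omega_X^{-1}$. This is the identity over any open set on which $\omega_X$ is trivial. So it acts trivially on the local Ext sheaves, and the local-to-global spectral sequence shows that $s$ is unipotent on $R_m$.

For $m\ne1$, Corollary 3.3 says that $s$ has finite order on $R_m$. A unipotent operator of finite order in characteristic zero is the identity. This proves $(H)$.

By Proposition 3.4, the degree zero part of $R_2$ is spanned by a class $[\mathrm{pt}]$ with $\varepsilon[\mathrm{pt}]=1$, and $e=\chi_{\rm top}(X)[\mathrm{pt}]$. Also $e^2=0$, because the Ext groups above vanish beyond degree $2d$. So only components of genus zero and one contribute.

If $X$ is a surface, then $D^b(X^{[n]})\simeq\mathrm{perf}(A\wr\mathfrak S_n)$ by a Fourier–Mukai equivalence [BKR, H]. This proves part 1 of Theorem 3. By [CV], the same formula describes the algebra of polyvector fields $H^*(X^{[n]},\Lambda^*T)$.

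### 6.3 Symmetric algebras

Let $k$ be algebraically closed. Let $A$ be a finite dimensional symmetric algebra that is indecomposable and not simple. Put $\mathsf H=\mathrm{HH}^*(A)$, and let $\nu\colon\mathsf H\to k$ be the projection to the residue field of the centre.

Let $(C_{ij})$ be the Cartan matrix and $\chi_i$ the simple characters. Let $\zeta_i$ be the central element that represents $\chi_i$ under the symmetrizing form.

**Corollary 6.1.** *If $n!$ is invertible, then*
$$\mathrm{HH}^*(A\wr\mathfrak S_n)=\Big(\bigoplus_\sigma\mathsf H^{\otimes\,\mathrm{cycles}(\sigma)}\Big)^{\mathfrak S_n}.$$
*In a product, let $x_O$ be the product of the inputs on an orbit $O$. This orbit contributes*

- *$x_O$, if $g(O)=0$ and $\sigma\tau$ has one cycle in $O$;*
- *$\nu(x_O)\sum_{i,j}C_{ij}\,\zeta_i\otimes\zeta_j$, if $g(O)=0$ and $\sigma\tau$ has two cycles in $O$;*
- *zero otherwise.*

*Proof.* We are in the situation of Section 6.1 with $d=0$. The element $\Delta$ has degree zero, so it lies in $\mathsf H^0\otimes\mathsf H^0$. A composition series of the bimodule $A$ gives
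$$\mathrm{tr}(y\mapsto aya')=\sum C_{ij}\,\chi_i(a)\chi_j(a').$$
Hence $\Delta=\sum C_{ij}\,\zeta_i\otimes\zeta_j$.

Each $\zeta_i$ is killed by the radical of $A$, which is nonzero. So $\zeta_i$ is a non-unit of the local centre, and therefore lies in the radical. It follows that $\zeta_i\zeta_j=0$ and $e=0$. It also follows that $(x\otimes1)\Delta=\nu(x)\Delta$ for $x\in\mathsf H^0$.

If $x$ has degree $j>0$, the two sides of (3.4) lie in $\mathsf H^0\otimes\mathsf H^j$ and $\mathsf H^j\otimes\mathsf H^0$. So both vanish, and $(x\otimes1)\Delta=\nu(x)\Delta$ for all $x$. Since $\nu(\zeta_i)=0$, the map $\delta$ vanishes when there are three or more outputs. Now apply Theorem 2. ∎

Consider a block of weight $n$ of a Hecke algebra of type A with quantum characteristic $r\ge2$, where $n!$ is invertible in $k$. It is derived equivalent to a RoCK block [CR]. That block is Morita equivalent to $A\wr\mathfrak S_n$ [CK, E], where $A$ is the Brauer tree algebra of a line with $r-1$ edges and no exceptional vertex.

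The Cartan matrix of $A$ has $2$ on the diagonal, $1$ next to it, and $0$ elsewhere. The ring $\mathsf H$ is known from [EH]. Since the Hochschild cohomology ring is a derived invariant, Corollary 6.1 computes it for the block. This proves part 2 of Theorem 3. The additive structure for Hecke algebras was studied in [BE].

## 7 Outlook

We have not computed the Gerstenhaber bracket. It should come from one-parameter families of the arc graphs of Section 4, in the way that higher operations come from cells of arc graphs in [K1].

When $n!$ is not invertible, Propositions 4.1 and 4.2 still hold. They then describe the coefficient algebra of the spectral sequence of [St], but not its differentials.

Finally, we used properness to construct the Casimir element. We expect a dual construction for smooth algebras that are not proper, using the inverse dualizing bimodule.
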